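# Classification with smooth boundaries under local differential privacy: the minimax rate for every number of rounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study binary classification from locally privatised data when the Bayes decision boundary is a Hölder smooth surface. We determine the minimax excess risk, up to constants, for every number of rounds of interaction. When the smoothness is at most one, a non-interactive mechanism is optimal. For smoother boundaries each additional round improves the exponent, and an order of $\log\log(n\alpha^2)$ rounds is necessary and sufficient to reach the best rate. The rates are attained by a sequence of Laplace histograms, each bent along the boundary estimated from the earlier ones.

*AMS subject classifications:* Primary 62G08; secondary 62H30.
*Keywords:* classification, local differential privacy, interactivity, minimax rates, smooth boundaries.

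## 1. Introduction

The minimax theory of predicting a label $Y\in\{0,1\}$ from a feature $X\in\mathbb R^d$ rests on two models. In the first, the regression function $\eta(x):=\mathbb P(Y=1\mid X=x)$ is smooth [1]. In the second, $\eta$ may be rough, and smoothness is required only of the surface across which $\eta-1/2$ changes sign [7, 16, 18, 20]. This paper treats the second model under local privacy.

Suppose that $n$ individuals hold independent copies $(X_i,Y_i)$ of $(X,Y)$. An *$R$-round mechanism* starts from a public seed $Z^0$, independent of the data. In round $r$, individual $i$ publishes a message $Z_{ir}$, with values in a standard Borel space. It is drawn from a Markov kernel that depends on $(X_i,Y_i)$ and on the record $Z^{r-1}$ of everything published before that round. The draws within a round are conditionally independent. Let $\lambda_{ir}$ be the density of this kernel with respect to its value at a fixed reference input, and put
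$$\Lambda_{ir}(x,y):=\prod_{j=1}^r\lambda_{ij}(Z_{ij}\mid x,y,Z^{j-1}),\qquad \Lambda_{i0}:=1 .$$
The mechanism is *$\alpha$-locally differentially private* ($\alpha$-LDP) if
$$\Lambda_{ir}(x,y)\le e^\alpha\Lambda_{ir}(x',y')\tag{1.1}$$
for all $i,r$, all inputs and all records. We write $\mathcal Q_{\alpha,R}$ for the set of such mechanisms. Non-interactive mechanisms have $R=1$. The sequentially interactive mechanisms of [3, 11] have $R=n$, with individual $i$ speaking only in round $i$. Our definition also allows individuals to speak repeatedly, as in [14].

Berrett and Butucea [3] found the private minimax rate in the first model. For $\beta$-Hölder $\eta$ with $\beta\le1$, margin exponent $\gamma$ and a strong density assumption, it is $(n\alpha^2)^{-\beta(1+\gamma)/(2\beta+2d)}$. A single Laplace histogram attains it, so interaction brings no gain. Later work in this model deals with strong consistency [5], weaker density assumptions [8] and public data [17].

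Interaction does improve the rates for some testing problems [4] and for the quadratic functional [6], where two rounds suffice. In high dimension, linear classifiers can be exponentially harder to learn without it [9, 10], and non-interactive agnostic learning is governed by a factorisation norm [12]. Much less is known between one round and unlimited interaction. Upper bounds that improve with each round are available for hypothesis selection [13], and Dagan and Feldman [9] point to the lack of multi-round lower bounds for classification.

We show that, for a boundary of smoothness $s$ and noise exponent $\kappa$, the minimax excess risk with $R$ rounds is of order
$$(n\alpha^2)^{-\frac{\kappa s}{2\kappa s+2(d-1)}\,(1-q^R)},\qquad q:=\frac{(d-1)(s-1)_+}{2\kappa s+(d-1)(s+1)} .\tag{1.2}$$
There are no logarithmic factors, and the constants do not depend on $R$. Thus, as soon as $s>1$, no fixed number of rounds is optimal. We know of no earlier rates for this model under local privacy. Nor do we know of a published nonparametric problem whose locally private minimax exponent has been found for every $R$ and is strictly increasing in $R$.

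Several ingredients have precedents. Each of our rounds uses the histogram mechanism of [3], on curved cells. Refining a pilot boundary is familiar from sequential design and active learning [7, 15], and exponents that converge geometrically in the number of batches occur for bandits [19]. The lower bound uses moment matching, as in the one-round bound of [9], and information inequalities in the spirit of [11, 14]. It also uses a Fourier average over directions, as in discrepancy theory [2]. The main new step is to nest these devices across scales, so that each round can uncover only one scale of the boundary.

## 2. Main results

Let $d\ge2$ and $p:=d-1$, and write $x=(u,v)\in[0,1]^p\times[0,1]$. Put $m:=2\eta-1$, so that the Bayes classifier is $C^{\rm B}=\mathbb 1_{\{m\ge0\}}$. The excess risk of a classifier $C_n$, under the law $P$ of $(X,Y)$, is
$$\mathcal E_P(C_n):=\mathbb E\big[\,|m(X)|\,\mathbb 1_{\{C_n(X)\ne C^{\rm B}(X)\}}\big].$$

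We first describe the mechanism and the classifier. Fix $s>0$ and let $k:=\lceil s\rceil-1$. The tuning parameters are a constant $M\ge1$, powers of two $1=h_0\ge h_1\ge\dots\ge h_R$, and disjoint groups of individuals of sizes $n_1,\dots,n_R$. Set
$$\epsilon_r:=h_r^s,\qquad N_r:=\big\lceil M(h_{r-1}/h_r)^{(s-1)_+}\big\rceil,\qquad \hat g_0\equiv1/2 .$$
Round $r$ starts from a function $\hat g_{r-1}:[0,1]^p\to[0,1]$ that is a polynomial of degree at most $k$ on each dyadic cube of side $h_{r-1}$.

*Privatisation.* Split each dyadic cube $B$ of side $h_r$ into $N_r^p$ equal cubes $A$, with centres $u_A$. For integers $|j|\le1/\epsilon_r+1$, define the cells
$$\mathcal X_{A,j}:=\{(u,v):u\in A,\ \ j\epsilon_r\le v-\hat g_{r-1}(u)<(j+1)\epsilon_r\}.$$
Each individual $i$ in group $r$ publishes the array
$$\big((2Y_i-1)\mathbb 1_{\{X_i\in\mathcal X_{A,j}\}}+\zeta_{i,A,j}\big)_{A,j},$$
where the $\zeta_{i,A,j}$ are independent with density $(\alpha/4)e^{-\alpha|z|/2}$. Let $\bar Z_{A,j}$ be the group average of the $(A,j)$ entry.

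*Fitting.* For each $B$, with centre $u_B$, the *candidates* are the polynomials
$$\pi(u)=\epsilon_r\sum_{|\iota|\le k}z_\iota\Big(\frac{u-u_B}{h_r}\Big)^{\iota},\qquad z_\iota\in\mathbb Z,$$
for which $0\le\hat g_{r-1}+\pi\le1$ on $B$. They form a finite set containing zero. Let $\hat\pi$ be a candidate that maximises
$$\hat S(\pi):=\sum_{A\subseteq B}\ \sum_{j\ge\pi(u_A)/\epsilon_r}\bar Z_{A,j},$$
and set $\hat g_r:=\hat g_{r-1}+\hat\pi$ on $B$.

The final classifier is $C_n(u,v):=\mathbb 1_{\{v\ge\hat g_R(u)\}}$.

**Theorem 2.1.** *This mechanism belongs to $\mathcal Q_{\alpha,R}$, and each individual speaks at most once.*

Our distributions are the boundary fragments of [16, 18], with the noise condition of Castro and Nowak [7]. Let $\Sigma(s,L)$ be the set of $g:[0,1]^p\to[1/4,3/4]$ whose partial derivatives of orders $1,\dots,k$ are bounded by $L$, and whose derivatives of order $k$ are $(s-k)$-Hölder with constant $L$. For $\theta=(s,L,\kappa,c_0,C_0,\mu)$, let $\mathcal P(\theta)$ consist of the distributions with the following two properties.

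- $X$ has a density $f$ on $[0,1]^d$ with $\mu\le f\le1/\mu$.
- For some $g\in\Sigma(s,L)$ and all $(u,v)$ with $v\neq g(u)$,
$$c_0|v-g(u)|^{\kappa-1}\le m(u,v)\,\mathrm{sign}(v-g(u))\le C_0|v-g(u)|^{\kappa-1}.\tag{2.1}$$

No continuity of $\eta$ or $f$ is assumed. For $\kappa>1$, (2.1) implies the margin condition of [3] with $\gamma=1/(\kappa-1)$. For $\kappa=C_0=1$, it is Massart's bounded noise condition. Define
$$\mathcal R_{n,\alpha,R}(\mathcal P):=\inf_{Q\in\mathcal Q_{\alpha,R},\,C_n}\ \sup_{P\in\mathcal P}\mathcal E_P(C_n),$$
where $C_n$ depends only on $Z^R$.

**Theorem 2.2.** *Fix $\theta$ with $s,L>0$, $\kappa\ge1$, $0<c_0<C_0\le1$ and $\mu\in(0,1]$, and let $q$ be as in (1.2). There exist $c,C>0$, depending only on $(d,\theta)$, such that for all $n,R\in\mathbb N$ and $\alpha\in(0,1]$ with $n\alpha^2\ge1$,*
$$c\,(n\alpha^2)^{-\frac{\kappa s(1-q^R)}{2\kappa s+2p}}\le\mathcal R_{n,\alpha,R}(\mathcal P(\theta))\le C\,(n\alpha^2)^{-\frac{\kappa s(1-q^R)}{2\kappa s+2p}}.$$

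Without privacy the rate is $n^{-\kappa s/((2\kappa-1)s+p)}$ [7, 18, 20]. The private rates have the following features.

1. If $s\le1$, then $q=0$ and one round is optimal. For $s=1$ and $\kappa=1+\beta$, the exponent is that of [3] with $\gamma=1/\beta$.
2. If $s>1$, each round gives a polynomial gain. For a twice differentiable curve in the plane with bounded noise, the rate is $(n\alpha^2)^{-(1-7^{-R})/3}$. The exponents are $2/7,\ 16/49,\ 114/343,\dots$
3. If $s>1$, the risk is within a constant factor of its value under unlimited interaction if and only if
$$R\ge\frac{\log\log(n\alpha^2)}{\log(1/q)}-O(1).$$
4. Smoothness removes the curse of dimensionality only through interaction. As $s\to\infty$, the interactive exponent tends to $1/2$, while the non-interactive exponent tends to $\kappa/(2\kappa+d-1)$.

Distributions with bounded noise satisfy the margin condition with every exponent, for a suitable constant. The lower bound with $\kappa=1$ therefore also applies when (2.1) is replaced by such a margin condition. We do not claim a matching upper bound for that larger class.

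To state the two halves of Theorem 2.2, put
$$\sigma:=(n\alpha^2)^{-1/2},\qquad\rho:=\frac ps,\qquad b:=\frac{p(s-1)_+}{2s},\qquad a_r:=\frac{1-q^r}{\kappa+\rho},\qquad a_0:=0 .$$
Then $q=b/(\kappa+\rho+b)$, the rate in Theorem 2.2 is $\sigma^{\kappa a_R}$, and
$$(\kappa+\rho)a_r+b(a_r-a_{r-1})=1\qquad(r\ge1).\tag{2.2}$$
This identity balances signal and noise in round $r$. Moving the boundary by $\epsilon_r$ over $B$ changes the mean of $\hat S$ by about $\epsilon_r^{\kappa+\rho}$. The cells must be narrow enough to follow the slope left unresolved by the previous round. The move therefore involves about $N_r^p$ cells, whose total noise is about $\sigma(\epsilon_{r-1}/\epsilon_r)^b$.

Let $R_0:=1$ if $q=0$, and $R_0:=\lceil\log\log(1/\sigma)/\log(1/q)\rceil$ otherwise.

**Theorem 2.3.** *There exist $M$, $C$ and $\sigma_0\in(0,1/e)$, depending only on $(d,\theta)$, with the following property. Suppose that $\alpha\le1$, $\sigma\le\sigma_0$ and $R\le R_0$. Take $n_r=\lfloor2^{-(R-r+1)}n\rfloor$, and let $h_r$ be the largest power of two with $h_r^s\le2^{R-r}\sigma^{a_r}$, for $1\le r\le R$. Then*
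$$\sup_{P\in\mathcal P(\theta)}\mathcal E_P(C_n)\le C\sigma^{\kappa a_R}.$$

**Theorem 2.4.** *Let $\mathcal P_0(\theta)$ be the subclass of $\mathcal P(\theta)$ in which $X$ is uniform. There exists $c=c(d,\theta)>0$ such that $\mathcal R_{n,\alpha,R}(\mathcal P_0(\theta))\ge c\,\sigma^{\kappa a_R}$ for all $R\in\mathbb N$, $\alpha\le1$ and $\sigma\le1$.*

These two results give Theorem 2.2. Indeed, its upper bound is trivial when $\sigma>\sigma_0$. When $R>R_0$, we use only $R_0$ rounds and note that $\sigma^{a_{R_0}}\le e\,\sigma^{1/(\kappa+\rho)}\le e\,\sigma^{a_R}$. By Theorem 2.1, the rates are unchanged if individuals may speak only once.

## 3. Proofs

The constants $c,C,C_1,\dots$ are positive and depend only on $(d,\theta)$. In particular, they never depend on $R$. Unnumbered constants may change from line to line.

### Proof of Theorem 2.1

Given the earlier rounds, the cells are fixed and disjoint. Before noise is added, an individual's array has one non-zero entry, equal to $\pm1$. Two such arrays are at $\ell_1$ distance at most $2$, so the ratio of the two Laplace densities is at most $e^\alpha$. The individual sends nothing in the other rounds, and (1.1) follows. ∎

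### Proof of Theorem 2.3

Since $2^{R_0}$ is at most polynomial in $\log(1/\sigma)$, we may choose $\sigma_0$ so that $n\ge2^R$ and $\epsilon_1$ is smaller than any given constant. The $h_r$ are non-increasing.

We use two consequences of the equivalence of norms in finite dimension. Let $\pi$ be a polynomial of degree at most $k$ on a cube of side $h$.

- We have $\|\nabla\pi\|_\infty\le C\|\pi\|_\infty/h$.
- Hence $|\pi|\ge\|\pi\|_\infty/2$ on a subcube of side $ch$. If the cube is split into $N^p$ equal parts, with $N\ge M_0(p,k)$, this subcube contains at least $cN^p$ of their centres.

We take $M\ge M_0$. For a dyadic cube $B$ of side $h_r$, define
$$T_r(B):=\epsilon_r^{-1}\sup_B|\hat g_r-g|,$$
so that $T_0\le1$. We will bound $\mathbb E\,T_r(B)^\kappa$ uniformly in $r$ and $B$.

Fix $r\ge1$ and $B$, and let $B'\supseteq B$ be the dyadic cube of side $h_{r-1}$. Condition on $Z^{r-1}$, and write $h=h_r$, $\epsilon=\epsilon_r$, $N=N_r$ and $G=g-\hat g_{r-1}$.

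*Discretisation error.* Put
$$\Omega:=\epsilon^{-1}\max_{A\subseteq B}\sup_{u\in A}|G(u)-G(u_A)|.$$
Suppose that $s>1$. On $B'$, the function $g$ differs from its Taylor polynomial by at most $C\epsilon_{r-1}$, and the gradient of the difference is at most $C\epsilon_{r-1}/h_{r-1}$. Applying the gradient inequality to the Taylor polynomial minus $\hat g_{r-1}$ gives
$$\sup_{B'}\|\nabla G\|\le C\{1+T_{r-1}(B')\}\,h_{r-1}^{s-1}.$$
The cubes $A$ have side $h/N\le\epsilon/(Mh_{r-1}^{s-1})$. If instead $s\le1$, then $r=1$, and $\Omega\le C$ by Hölder continuity. In both cases
$$\Omega\le C\{1+T_{r-1}(B')/M\},\tag{3.1}$$
with $C$ independent of $M$.

*The mean of the criterion.* Subtract $\hat g_{r-1}$ from the Taylor polynomial of $g$ on $B$, and round the coefficients. This gives a lattice polynomial $\pi^*$ with $\sup_B|G-\pi^*|\le C_1\epsilon$. It is a candidate once $C_1\epsilon\le1/4$.

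For a candidate $\pi$, let
$$t(\pi):=\epsilon^{-1}\sup_B|\pi-\pi^*|,\qquad \bar\pi(u):=\epsilon\lceil\pi(u_A)/\epsilon\rceil\quad(u\in A).$$
Note that $t(\pi)\epsilon\le1$. For $u\in A$,
$$\big|\bar\pi(u)-G(u)-(\pi-\pi^*)(u_A)\big|\le(1+C_1+\Omega)\epsilon.\tag{3.2}$$

The conditional mean $S(\pi)$ of $\hat S(\pi)$ is the integral of $fm$ over the part of $B\times[0,1]$ above $\hat g_{r-1}+\bar\pi$. Hence $S(\pi)=S_{\max}-D(\pi)$, where $S_{\max}$ does not depend on $\pi$. Here $D(\pi)$ is the integral of $f|m|$ over the part of $B\times[0,1]$ between $g$ and $\hat g_{r-1}+\bar\pi$. By (2.1) and (3.2),
$$D(\pi^*)\le Ch^p\{(1+C_1+\Omega)\epsilon\}^\kappa.$$

Now let $t=t(\pi)\ge4(1+C_1+\Omega)$. By (3.2), $|\bar\pi-G|\ge t\epsilon/4$ on at least $cN^p$ of the cubes $A$. Since $t\epsilon/4\le1/4$ and $g\in[1/4,3/4]$, (2.1) gives $D(\pi)\ge ch^p(t\epsilon)^\kappa$. There is therefore a constant $C_2\ge1$, independent of $M$, such that
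$$S(\pi^*)-S(\pi)\ge c\,\epsilon^{\kappa+\rho}\,t(\pi)^\kappa\qquad\text{whenever }t(\pi)\ge t_0:=C_2(1+\Omega).\tag{3.3}$$

*The noise.* From here on, unnumbered constants may depend on $M$. We use the Marcinkiewicz–Zygmund inequality: for independent centred variables and $\nu\ge2$,
$$\Big\|\sum\xi_i\Big\|_\nu\le C_\nu\Big(\sum\|\xi_i\|_\nu^2\Big)^{1/2}.$$
Let $K$ be the number of monomials of degree at most $k$, and take $\nu=2(K+\kappa+1)$.

For $t=t(\pi)\ge1$, the difference $\hat S(\pi)-\hat S(\pi^*)$ involves at most $2tN^p$ cells. Each individual contributes a term bounded by one, plus a signed sum of at most that many Laplace variables. Applying the inequality first over cells and then over individuals,
$$\big\|\hat S(\pi)-\hat S(\pi^*)-S(\pi)+S(\pi^*)\big\|_\nu\le C\Big(\frac{tN^p}{n_r\alpha^2}\Big)^{1/2}\le Ct^{1/2}\,2^{(R-r)/2}\sigma\Big(\frac{\epsilon_{r-1}}{\epsilon_r}\Big)^b .$$
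Our bandwidths and (2.2) give
$$\epsilon_r^{\kappa+\rho}(\epsilon_r/\epsilon_{r-1})^b\ge c\,2^{R-r}\sigma,$$
so the norm above is at most $Ct^{1/2}\epsilon^{\kappa+\rho}$. By (3.3), Markov's inequality and $\kappa\ge1$,
$$\mathbb P\{\hat S(\pi)\ge\hat S(\pi^*)\mid Z^{r-1}\}\le C\,t(\pi)^{-\nu/2}\qquad\text{whenever }t(\pi)\ge t_0 .$$

For $t\ge1$, at most $Ct^K$ candidates have $t(\pi)\le t$. Put $W:=t(\hat\pi)\mathbb 1_{\{t(\hat\pi)\ge t_0\}}$. A union bound over dyadic ranges of $t(\pi)$ shows that $\mathbb P(W\ge z\mid Z^{r-1})\le Cz^{-\kappa-1}$ for $z\ge1$. Hence $\|W\|_\kappa\le C$.

*Conclusion.* By (3.1),
$$T_r(B)\le C_1+t_0+W\le C_3+\frac{C_3}{M}\,T_{r-1}(B')+W,$$
with $C_3$ independent of $M$. Fix $M=\max(1,M_0,2C_3)$. Then $\|T_r(B)\|_\kappa\le C+\frac12\|T_{r-1}(B')\|_\kappa$, so $\|T_r(B)\|_\kappa\le C$ for all $r$ and $B$. Finally, (2.1) gives
$$\mathcal E_P(C_n)\le C\,\mathbb E\int|\hat g_R-g|^\kappa\le C\epsilon_R^\kappa\le C\sigma^{\kappa a_R}.\qquad∎$$

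### Proof of Theorem 2.4

We begin with a lemma. It says that a fixed bounded function correlates weakly with a thin oscillating sheet placed along a random hyperplane.

**Lemma 3.1.** *Let $B\subset\mathbb R^p$ be a cube and let $\phi\in L^2(B\times\mathbb R)$ be bounded with bounded support. Let $H$ be a bounded measurable function on $B\times\mathbb R$ that vanishes for $|w|>\epsilon$. Suppose that, for every $u$,*
$$\int|H(u,w)|\,dw\le\Delta,\qquad\int w^jH(u,w)\,dw=0\quad(0\le j<p).$$
*For $u_0\in\mathbb R^p$, define*
$$F(y,z):=\int_B\int\phi\big(u,\,w+y+\langle z,u-u_0\rangle\big)H(u,w)\,dw\,du .$$
*Then*
$$\int_{\mathbb R^p}\int_{\mathbb R}F^2\,dy\,dz\le(2\pi\epsilon)^p\Delta^2\|\phi\|_2^2 .$$

*Proof.* Let hats denote Fourier transforms in the scalar variable. The transform of $F$ in $y$ is
$$\hat F(\xi,z)=\int_B\hat\phi(u,\xi)\,\overline{\hat H(u,\xi)}\,e^{i\xi\langle z,u-u_0\rangle}\,du .$$
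For $\xi\neq0$, Plancherel's theorem in $z$ gives
$$\int|\hat F(\xi,z)|^2\,dz=\Big(\frac{2\pi}{|\xi|}\Big)^p\int_B|\hat\phi(u,\xi)|^2|\hat H(u,\xi)|^2\,du .$$
The vanishing moments give $|\hat H|\le\Delta\min(1,|\xi\epsilon|^p)\le\Delta|\xi\epsilon|^{p/2}$. The powers of $|\xi|$ cancel. Integrating over $\xi$ and applying Plancherel's theorem again proves the claim. ∎

**Step 1: moving a sign change while preserving moments.** Let
$$\psi(w):=\tfrac12(c_0+C_0)\,\mathrm{sign}(w)|w|^{\kappa-1}.$$
For $|t|\le1/4$, define
$$D_t(w):=\{\psi(w-t)-\psi(w)\}\mathbb 1_{\{|w|\le1/2\}}+\varpi_t(w)\mathbb 1_{\{1/2<w\le1\}}.$$
Here $\varpi_t$ is the unique polynomial of degree less than $p$ for which $\int w^jD_t(w)\,dw=0$ for $0\le j<p$. Since $\psi$ is monotone, the first term has $L^1$ norm at most $C|t|$. The coefficients of $\varpi_t$ are fixed linear combinations of the moments of that term. Therefore
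$$D_0=0,\qquad\|D_t\|_1\le C|t|,\qquad|D_t(w)|\le C|t|\quad\text{for }|w|>1/2.\tag{3.4}$$

**Step 2: a multiscale prior.** Fix a depth $J\ge1$ and a small constant $\tau\in(0,1/4]$, and put $\tau_r:=\tau2^{-(k+2)(J-r)}$. Let $1=h_0>h_1>\dots>h_J$ be powers of two, to be chosen later, and put $\epsilon_r=h_r^s$. We require
$$\epsilon_r\le\tau_{r-1}\epsilon_{r-1},\qquad h_r\le2^{-(J-r+3)}h_{r-1}\qquad(1\le r\le J).\tag{3.5}$$

The *core* $B^\circ$ of a cube $B$ of side $h_r$ is the concentric cube of side $(1-2^{-(J-r+1)})h_r$. Let $\mathcal B_0:=\{[0,1]^p\}$, and let $\mathcal B_r$ consist of the dyadic cubes of side $h_r$ inside the cores of the cubes in $\mathcal B_{r-1}$. By (3.5), they tile these cores. Hence
$$\sum_{B\in\mathcal B_J}|B^\circ|\ge\prod_{i\ge1}(1-2^{-i})^p\ge4^{-p}.\tag{3.6}$$

For $B\in\mathcal B_r$, choose a smooth function $\chi_B$ with values in $[0,1]$, supported in the interior of $B$ and equal to one on $B^\circ$. We may take its derivatives of order $j\le k+1$ to be bounded by $C(2^{J-r}/h_r)^j$. Attach to all the cubes independent parameters $\omega_B=(\omega_B^0,\omega_B')$, uniform on $[-1,1]\times[-1,1]^p$. For $0\le r\le J$, define
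$$t_r(u):=\tau_r\sum_{B\in\mathcal B_r}\chi_B(u)\Big(\omega_B^0+\frac{\langle\omega_B',u-u_B\rangle}{h_r}\Big),\qquad g_r:=g_{r-1}+\epsilon_rt_r,\qquad g_{-1}:=\tfrac12 .$$
Writing $w_j:=v-g_{j-1}(u)$, put
$$m_\omega(u,v):=\psi(w_1)+\sum_{j=1}^J\epsilon_j^{\kappa-1}D_{t_j(u)}(w_j/\epsilon_j).\tag{3.7}$$
Let $P_\omega$ be the law with $X$ uniform and $2\eta-1=m_\omega$. We check that $P_\omega\in\mathcal P_0(\theta)$, with boundary $g_J$, once $\tau$ is small enough.

*Smoothness.* We have $|t_r|\le C\tau$. The derivatives of $\epsilon_rt_r$ of order $j\le k+1$ are at most $C\tau2^{-(J-r)}h_r^{s-j}$. Interpolating between orders $k$ and $k+1$ bounds the $(s-k)$-Hölder constant of the $k$th derivatives by $C\tau2^{-(J-r)}$. Summing over $r$ shows that $g_J\in\Sigma(s,L)$, and that every $g_r$ takes values in $[1/4,3/4]$.

*Noise condition.* Since $|t_j|\le1/4$ and $\epsilon_{j+1}\le\epsilon_j/4$,
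$$|w_{j+1}|\le\epsilon_{j+1}\quad\Longrightarrow\quad|w_j|\le\epsilon_j/2.\tag{3.8}$$
If $|w_j|\le\epsilon_j/2$, then adding the $j$th summand of (3.7) to $\psi(w_j)$ gives $\psi(v-g_j(u))$, by homogeneity. Hence $m_\omega=\psi(v-g_J)$ whenever $|w_J|\le\epsilon_J/2$.

Otherwise, let $j$ be the first index with $|w_j|>\epsilon_j/2$. The terms before the $j$th summand add up to $\psi(w_j)$, and those after it vanish by (3.8). By (3.4),
$$|m_\omega-\psi(w_j)|\le C\tau|w_j|^{\kappa-1},\qquad|(v-g_J)-w_j|\le C\tau\epsilon_j\le C\tau|w_j|.$$
In all cases, $m_\omega/\psi(v-g_J)$ lies within $C\tau$ of one. For small $\tau$ this gives (2.1), and in particular $|m_\omega|\le1$. We now fix such a $\tau$.

**Step 3: reduction to an information bound.** Fix $Q\in\mathcal Q_{\alpha,R}$ and a classifier $C_n$, with any extra randomisation included in the seed. Let $\mathbb P_\omega$ be the law of $Z^R$ under $P_\omega$. Suppose that, for each $B\in\mathcal B_J$, we can find laws $\tilde{\mathbb P}_\omega$ that do not depend on $\omega_B$ and satisfy
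$$\mathbb E_\omega\,\mathrm{KL}(\tilde{\mathbb P}_\omega,\mathbb P_\omega)\le1/32.\tag{3.9}$$
We claim that then
$$\mathbb E_\omega\,\mathcal E_{P_\omega}(C_n)\ge c\,\epsilon_J^\kappa.\tag{3.10}$$

Let $\mathcal L_B(\omega)$ be the integral of $|m_\omega|$ over the part of $B^\circ\times[0,1]$ where $C_n$ differs from the Bayes classifier. Suppose that $|\omega_B^0|\ge1/2$, and let $\bar\omega$ be obtained by changing the sign of $\omega_B^0$. Over $B^\circ$, the two boundaries are at least $\tau\epsilon_J$ apart. On the middle half of the strip between them, the two Bayes classifiers disagree, and both $|m_\omega|$ and $|m_{\bar\omega}|$ are at least $c_0(\tau\epsilon_J/4)^{\kappa-1}$. So, whatever the value of $Z^R$,
$$\mathcal L_B(\omega)+\mathcal L_B(\bar\omega)\ge2c\,|B^\circ|\,\epsilon_J^\kappa .$$

When $\omega$ is drawn from the prior and $Z^R$ from $\tilde{\mathbb P}_\omega$, the event $\{\mathcal L_B(\omega)\ge c|B^\circ|\epsilon_J^\kappa\}$ therefore has probability at least $1/4$. By (3.9) and Pinsker's inequality, it has probability at least $1/8$ when $Z^R$ is drawn from $\mathbb P_\omega$. Summing over $B$ and using (3.6) proves (3.10).

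We prepare for the proof of (3.9). Let $B_0\supset B_1\supset\dots\supset B_J=B$, with $B_r\in\mathcal B_r$. For $1\le r\le J$, let $\omega^{(r)}$ be obtained from $\omega$ by setting to zero the parameters of $B_r$ and of all cubes inside it. Put $P^{(r)}:=P_{\omega^{(r)}}$ and $E_r:=m_\omega-m_{\omega^{(r)}}$. By (3.7),
$$E_r(u,v)=\mathbb 1_{B_r}(u)\,H_r\big(u,v-g_{r-1}(u)\big),\tag{3.11}$$
where $H_r$ is the sum of the terms with $j\ge r$, written as a function of $(u,w_r)$. On $B_r\times\mathbb R$, the function $H_r$ depends only on the parameters that were set to zero. By (3.4) and (3.8), it satisfies the hypotheses of Lemma 3.1 with $\epsilon=\epsilon_r$ and $\Delta=C\epsilon_r^\kappa$. Since $\epsilon_r\le1/4$, the support of $E_r$ lies in $[0,1]^d$.

Write $P\Lambda:=\int\Lambda\,dP$. The density of $Z^r$ under $P$, relative to its law when everyone holds the reference input, is $\prod_iP\Lambda_{ir}$. Given $Z^{r-1}$, the messages of round $r$ are thus independent, with densities $P\Lambda_{ir}/P\Lambda_{i,r-1}$.

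By (1.1), $e^{-\alpha}\le\Lambda_{ir}\le e^\alpha$. Hence $\phi_{ir}:=\{\Lambda_{ir}(\cdot,1)-\Lambda_{ir}(\cdot,0)\}/(4\alpha)$ is bounded by one, and
$$P_\omega\Lambda_{ij}-P^{(r)}\Lambda_{ij}=2\alpha\langle\phi_{ij},E_r\rangle\qquad\text{for all }i,j,\tag{3.12}$$
where the inner product is that of $L^2([0,1]^d)$.

We distinguish two cases, using a large constant $C_*$ that is fixed in Step 5. In both, $\delta\in(0,1]$ is a small constant.

**Step 4: the case $q^R\log(1/\sigma)\le C_*$.** Take $J=1$, and let $h_1$ be the largest power of two with $\epsilon_1\le\delta\sigma^{1/(\kappa+\rho)}$. Then (3.5) holds for small $\delta$. Let $\tilde{\mathbb P}_\omega$ be the law of $Z^R$ under $P^{(1)}$, which does not depend on $\omega_B$.

The likelihood ratio of $\mathbb P_\omega$ to $\tilde{\mathbb P}_\omega$ is $\prod_iV_i$, where $V_i:=P_\omega\Lambda_{iR}/P^{(1)}\Lambda_{iR}\ge e^{-2}$. Each $V_i$ has mean one under $\tilde{\mathbb P}_\omega$, because it is the likelihood ratio for changing only the $i$th individual's law. By (3.11) and (3.12),
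$$|V_i-1|\le C\alpha\|E_1\|_1\le C\alpha\,\epsilon_1^{\kappa+\rho}.$$
Since $-\log V\le1-V+C(V-1)^2$ for $V\ge e^{-2}$, we obtain
$$\mathrm{KL}(\tilde{\mathbb P}_\omega,\mathbb P_\omega)\le Cn\alpha^2\epsilon_1^{2(\kappa+\rho)}\le C\delta^2 .$$
So (3.9) holds for small $\delta$. In this case $\sigma^{a_R}\le e^{C_*}\sigma^{1/(\kappa+\rho)}$, and (3.10) proves the theorem.

**Step 5: the case $q^R\log(1/\sigma)>C_*$.** Now $q>0$, so $s>1$. Take $J=R$ and $\Gamma:=p(k+2)$. For $1\le r\le R$, let $h_r$ be the largest power of two with
$$\epsilon_r\le\delta\,2^{-\Gamma(R-r)}\sigma^{a_r}.$$
Then
$$\epsilon_r/\epsilon_{r-1}\le2^{s+\Gamma}\sigma^{a_r-a_{r-1}}\qquad(1\le r\le R).\tag{3.13}$$
Since $a_r-a_{r-1}=q^r/b$,
$$(a_r-a_{r-1})\log\frac1\sigma\ge\frac{C_*}{b}\,q^{-(R-r)}\ge\frac{C_*}b\Big\{1+(R-r)\log\frac1q\Big\}.$$
Both inequalities in (3.5) follow from $\log(\epsilon_{r-1}/\epsilon_r)\ge C(1+R-r)$, for a suitable $C$. They therefore hold once $C_*=C_*(d,\theta)$ is large enough.

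Define $\tilde{\mathbb P}_\omega$ round by round. The seed has its usual law. Given $Z^{r-1}$, the messages of round $r$ are drawn independently, with densities $P^{(r)}\Lambda_{ir}/P^{(r)}\Lambda_{i,r-1}$. None of $P^{(1)},\dots,P^{(r)}$ involves $\omega_{B_r}$, so

> under $\tilde{\mathbb P}_\omega$, the law of $Z^r$ does not depend on $\omega_{B_r}$, for $0\le r\le R$.

The case $r=R$ is the property required in Step 3.

It remains to bound the divergence. Fix $i$, $r$ and $Z^{r-1}$, and let $Q^0_{ir}$ be the kernel of $Z_{ir}$ at the reference input. The four numbers $P^{(r)}\Lambda_{ij}$ and $P_\omega\Lambda_{ij}$, for $j\in\{r-1,r\}$, lie in $[1/e,e]$. Bounding KL by $\chi^2$ and using (3.12), the divergence between the two conditional laws of $Z_{ir}$ is at most
$$C\alpha^2\Big\{\langle\phi_{i,r-1},E_r\rangle^2+\int\langle\phi_{ir},E_r\rangle^2\,dQ^0_{ir}\Big\}.\tag{3.14}$$
By the chain rule, $\mathrm{KL}(\tilde{\mathbb P}_\omega,\mathbb P_\omega)$ is at most the sum over $i$ and $r$ of the expectations of (3.14) under $\tilde{\mathbb P}_\omega$.

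The functions $\phi_{i,r-1}$, $\phi_{ir}$ and the measure $Q_{ir}^0$ are determined by the mechanism and the record. The law of $Z^{r-1}$ does not depend on $\omega_{B_{r-1}}$. We may therefore average over $\omega_{B_{r-1}}$ first, holding fixed the other parameters and a function $\phi$ with $|\phi|\le1$.

Put $\ell:=\tau_{r-1}\epsilon_{r-1}$. Since $B_r\subseteq B_{r-1}^\circ$, for $u\in B_r$ we have
$$g_{r-1}(u)=g_{r-2}(u)+y+\langle z,u-u_{B_{r-1}}\rangle,$$
where $(y,z)$ is uniform on $[-\ell,\ell]\times[-\ell/h_{r-1},\ell/h_{r-1}]^p$. Neither $g_{r-2}$ nor $H_r$ depends on $(y,z)$.

By (3.11), $\langle\phi,E_r\rangle$ equals the quantity $F(y,z)$ of Lemma 3.1, applied to the function $(u,w)\mapsto\phi(u,w+g_{r-2}(u))$, with $\phi$ extended by zero. As $\epsilon_r\le\ell$, this function may be set to zero for $|w|>(p+2)\ell$ without changing $F$ on the support of $(y,z)$. Its squared $L^2$ norm on $B_r\times\mathbb R$ is then at most $C\ell h_r^p$. Lemma 3.1 gives
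$$\mathbb E_{\omega_{B_{r-1}}}\langle\phi,E_r\rangle^2\le\frac{C\,\epsilon_r^{2\kappa+p}\,\ell h_r^p}{\ell\,(\ell/h_{r-1})^p}=C\tau_{r-1}^{-p}\Big\{\epsilon_r^{\kappa+\rho}\Big(\frac{\epsilon_r}{\epsilon_{r-1}}\Big)^b\Big\}^2 .$$

By (2.2) and (3.13), the expression in braces is at most $C\delta2^{-\Gamma(R-r)}\sigma$. Also $\tau_{r-1}^{-p}\le C2^{\Gamma(R-r)}$. Summing (3.14) over all individuals and rounds,
$$\mathbb E_\omega\,\mathrm{KL}(\tilde{\mathbb P}_\omega,\mathbb P_\omega)\le Cn\alpha^2\sigma^2\delta^2\sum_{r=1}^R2^{-\Gamma(R-r)}\le C\delta^2 .$$
For small $\delta$ this is (3.9). Hence (3.10) gives
$$\sup_{P\in\mathcal P_0(\theta)}\mathcal E_P(C_n)\ge c\,\epsilon_R^\kappa\ge c\,\sigma^{\kappa a_R},$$
which completes the proof. ∎
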